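\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Ih}{\widehat{I}}
\newcommand{\Fid}{\mathsf{F}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{Seeded Group Codes over the $K$-User Classical-Quantum Interference Channel: A Larger Achievable Rate Region and Capacity Theorems}
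\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a new single-letter inner bound, with one inequality per user, to the capacity region of the $K$-user classical-quantum interference channel. For $K=3$ it contains the coset code bound of Gouiaa and Padakandla on every channel. On a channel whose outputs are the four BB84 states it attains the sum capacity $3/2$, while the earlier bound stays below $1.36$. We also prove matching converses for additive channels. The new bound is the capacity region whenever each receiver can recover its interference from its output and its own input. It gives the capacity region in closed form, for every $K$, for fully connected channels in characteristic two with strong interference. It also gives a necessary and sufficient condition for all users to attain their interference-free rates over nondegenerate finite field channels. Finally, we show that it is not tight for every additive channel.
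\end{abstract}

\section{Introduction}

In a $K$-user classical-quantum interference channel ($K$-CQIC), $K$ transmitters (Txs) with independent messages choose classical inputs. Each of $K$ receivers (Rxs) obtains a quantum state that depends on all the inputs, and must decode the message of its own Tx. We seek inner bounds to the capacity region, and classes of channels on which they are tight. We first recall the best known strategies.

For two users, the Han--Kobayashi region \cite{HK} was carried over to quantum outputs in \cite{FHSSW,Sen12}. With three users, a Rx can gain by decoding the sum of two interfering codewords without decoding either one. Coset codes permit this, as shown in \cite{PSP} for classical channels and in \cite{APP} for CQICs in which a single Rx suffers interference. Gouiaa and Padakandla \cite{GP} treated the general $3$-CQIC by extending Sen's simultaneous decoder \cite{Sen21}; see \cite{Wilde} for a recent account of that decoder. To our knowledge, their region $\alpha_{US}$ \cite[Thm.~3]{GP} is the largest single-letter inner bound in the literature for this channel. Two questions arise. Can it be enlarged? And when is a structured code optimal among all codes?

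In the strategy of \cite{GP}, each Rx decodes one sum, and each Tx devotes a separate coset code to each unintended Rx. A Tx that must be aligned at both Rxs therefore pays for its redundancy twice. We replace the layers by one construction. All Txs apply the same random integer matrix to independent \emph{seeds}, which are arbitrary random vectors over finite abelian groups. We compute the limiting output entropies of this ensemble exactly, and the point-to-point coding theorem turns them into rates. No Rx has to be told which combinations to decode, and no simultaneous decoder is needed. Our \textbf{main contributions} are the following.
\begin{enumerate}
\item We prove an inner bound $\beta$ for every $K$-CQIC (Thm.~\ref{thm:inner}). For $K=3$ it contains $\alpha_{US}$, and the inclusion is strict for a non-commutative qubit channel (Thm.~\ref{thm:contain}). On a second channel, $\beta$ exceeds every finite multi-letter extension of $\alpha_{US}$.
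\item For every additive $K$-CQIC without cost constraints, $\beta$ is within an explicit gap of the capacity region. The gap is zero if the interference is recoverable (Thm.~\ref{thm:gap}).
\item For fully connected additive channels over $\F_2^m$ with strong interference, $\beta$ is the capacity region, and we give it in closed form for every $K$ (Thm.~\ref{thm:strong}).
\item For nondegenerate additive channels over a finite field, with any topology and any coefficients, we determine exactly when all interference-free rates are achievable together (Thm.~\ref{thm:free}). In particular, the sufficient condition in \cite{GP} for its two additive examples is sharp.
\end{enumerate}

One would like $\beta$ to be the capacity region of every additive channel. We show that this is false, already for Example~2 of \cite{GP} (Prop.~\ref{prop:nottight}). We do not settle the non-additive Example~3 of \cite{GP}.

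Several ingredients have classical precedents. A single lattice is used at all Txs in \cite{SJVJ}. Several linear combinations are decoded together in \cite{Lim}. Linear images of non-uniform sources are the quasi-structured codes of \cite{SP,HSP}, which improve on \cite{PSP} for classical channels. Output entropies of unstructured random codes are expressed as a minimum in \cite{BEK}, and conditioning a source on a random hash is the device of \cite{YAG}. To handle non-commuting outputs we adapt the mean-zero decomposition of \cite{CW,CGB} to a lattice of subgroups. On the converse side, Thm.~\ref{thm:gap} follows the pattern of \cite{EGC,TT}, and Thm.~\ref{thm:strong} is a $K$-user counterpart of the two-user strong interference theorems \cite{CEG,FHSSW}. The $K$-user strong interference regimes of \cite{AR,Far} are ones in which decoding every message is optimal, which is not so in ours. The converse of Thm.~\ref{thm:free} combines the transport method of \cite{PW} with the use of recovery maps in \cite{HR}.

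\medskip\noindent\textbf{Organization}: Sec.~\ref{sec:prelim} states the problem and recalls the earlier region. Sec.~\ref{sec:examples} gives examples on which that region is suboptimal. Sec.~\ref{sec:strategy} presents the new strategy. Sec.~\ref{sec:opt} proves the capacity results in three steps and then shows their limits. The longer proofs of auxiliary statements are in the appendices.

\section{Preliminaries and Problem Statement}\label{sec:prelim}

All alphabets are finite, all Hilbert spaces are finite dimensional, and logarithms are to base $2$. We write $[K]=\{1,\dots,K\}$, $t^+=\max\{t,0\}$, and $h_b$ for the binary entropy. The fidelity of positive operators is $\Fid(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. We write $W\le G$ if $W$ is a subgroup of the abelian group $G$, and $[u]_W$ for the coset $u+W$. On tuples, $[\cdot]_W$ acts entrywise.

A $K$-CQIC, with $K\ge2$, consists of input alphabets $\cX_k$, states $\rho_x$ on $Y_1\cdots Y_K$ for $x=(x_1,\dots,x_K)$, and costs $\kappa_k:\cX_k\to[0,\infty)$. It is used memorylessly.

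\begin{definition}
A code of length $n$ has, for each $j$, a uniform message, an encoder into $\cX_j^n$ and a decoding POVM on $Y_j^n$. The messages are independent. A vector $(R_j,\tau_j)_{j\in[K]}$ is \emph{achievable} if there are codes whose average error probabilities vanish, whose rates are asymptotically at least $R_j$, and whose average costs per letter are asymptotically at most $\tau_j$. The closed convex set of achievable vectors is the capacity region $\mathscr C$. We omit the costs when they play no role.
\end{definition}

The inner bound holds for all channels. The converses concern the following class, which includes Examples 1 and 2 of \cite{GP}.

\begin{definition}
A $K$-CQIC is \emph{additive} if each $\cX_k$ is an abelian group and, for each $j$, there are a surjective homomorphism $s_j:\prod_{k\ne j}\cX_k\to\cS_j$, a state $\sigma_j$, and unitary channels $\Lambda_j(g)$ for $g\in\cX_j\times\cS_j$, such that $\Lambda_j(g)\Lambda_j(g')=\Lambda_j(g+g')$ and
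\[
\rho_x^{Y_j}=\sigma_j\big(x_j,s_j(x)\big),\qquad\text{where }\sigma_j(g):=\Lambda_j(g)\sigma_j .
\]
The \emph{direct link} of Rx $j$ is $x\mapsto\sigma_j(x,0)$, and its \emph{cross link} is $s\mapsto\sigma_j(0,s)$.
\end{definition}

Let $\cC_j$ be the capacity of the direct link under the cost constraint of user $j$. With $X,S$ independent and uniform, and $Y_j$ in the state $\sigma_j(X,S)$, put
\[
T_j=I(X,S;Y_j),\qquad \Delta_j=H(S|X,Y_j).
\]
The interference at Rx $j$ is \emph{recoverable} if $\Delta_j=0$, that is, if the states of the cross link are mutually orthogonal. For random vectors $\xi\in\cX_j^n$ and $\zeta\in\cS_j^n$, let $Y_j[\xi,\zeta]$ be a system in the state $\bigotimes_t\sigma_j(\xi_t,\zeta_t)$.

\begin{fact}\label{fact:twirl}
For an additive channel and $D\le\cX_j\times\cS_j$, let $\cP_D$ be the average of $\Lambda_j(g)$ over $g\in D$. Every mixture of the $\sigma_j(g)$ over a coset of $D$ has entropy at most $H(\cP_D\sigma_j)$, with equality for the uniform mixture. For independent inputs $X_1^n,\dots,X_K^n$ with interference $S_j^n$,
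\begin{equation}\label{eq:undo}
H(Y_j^n|X_j^n)=H(Y_j[0,S_j^n])=nH(\sigma_j)+H(S_j^n)-H\big(S_j^n\,\big|\,Y_j[0,S_j^n]\big).
\end{equation}
\end{fact}
Indeed, $\cP_D$ is unital, so it does not decrease entropy, and it maps each such mixture to the uniform one. Equation \eqref{eq:undo} holds because a known input can be undone unitarily. In particular, $\cC_j=I(X;Y_j|S)$ for uniform inputs if user $j$ has no cost constraint.

We next recall the region of \cite{GP}, in an enlarged form. Whenever $K=3$, the indices $i,j,k$ are distinct.

\begin{definition}\label{def:alpha}
A \emph{layered scheme} for a $3$-CQIC consists of the following.
\begin{enumerate}
\item A random variable $Q$, disjoint finite sets of layers $\cI_1,\cI_2,\cI_3$, and for each layer $a$ a random variable $V_a$ and a \emph{redundancy} $d_a\ge0$. We write $V_\cA=(V_a)_{a\in\cA}$ and $d_\cA=\sum_{a\in\cA}d_a$. The three families $V_{\cI_k}$ are independent given $Q$, and $X_k$ is a function of $V_{\cI_k}$.
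\item Two \emph{coset layers} $ki,kj$ in each $\cI_k$; the other layers are \emph{unstructured}. The variables $V_{ij}$ and $V_{kj}$ lie in a common finite field. An extra label $\oplus j$ carries $V_{\oplus j}=V_{ij}+V_{kj}$ and $d_{\oplus j}=\min\{d_{ij},d_{kj}\}$.
\item Sets $\cE_{kj}\subseteq\cI_k$ of unstructured layers. Rx $j$ decodes $\cJ_j=\cI_j\cup\{\oplus j\}\cup\cE_{ij}\cup\cE_{kj}$.
\end{enumerate}
The region $\alpha$ is the closed convex hull of the vectors for which some layered scheme satisfies, for every $j$, the bound $\E\kappa_j(X_j)\le\tau_j$ and
\begin{align}
&R_j\le H(V_{\cI_j}|Q)-d_{\cI_j},\qquad d_\cA\le H(V_\cA|Q)\quad\text{for all }\cA\subseteq\cI_j,\label{eq:L1}\\
&d_\cA\ge H(V_\cA|V_{\cJ_j\setminus\cA},Y_j,Q)\quad\text{for all }\cA\subseteq\cJ_j\text{ with }\cA\cap\cI_j\ne\emptyset.\label{eq:L2}
\end{align}
\end{definition}

\begin{remark}\label{rem:alpha}
The regions $\alpha_S$ and $\alpha_{US}$ of \cite[Thms.~2 and 3]{GP} lie in $\alpha$. Here the auxiliary variables of different Txs are taken to be independent, as distributed encoding requires. For a coset layer, let $d_a$ be the logarithm of the field size minus the total rate (message plus bin) of its code. For an unstructured layer, including $X_k$, let $d_a$ be $H(V_a)$ minus the total rate. The source coding bounds of \cite{GP} then imply \eqref{eq:L1}, and its channel coding bounds imply \eqref{eq:L2} and $d_a\ge0$. Definition~\ref{def:alpha} also allows fields of prime power order, coded time sharing, and any number of public or semi-private unstructured layers. It omits the inequalities that involve no intended layer. Our comparisons therefore hold after all of these enlargements.
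\end{remark}

\section{Strict Suboptimality of Layered Coset Codes for Non-Commutative $3$-CQICs}\label{sec:examples}

In both examples below, $\cX_k=\F_2$, $s_j=\sum_{k\ne j}x_k$, and there are no cost constraints. The first example is commutative.

\begin{example}\label{ex:fading}
Let $K=3$. Rx $j$ observes $(F_j,\,s_j+F_jx_j)$, where $F_j$ is a fair bit unknown to the Txs. The channel is additive, with $\cC_j=\frac12$, $T_j=1$ and $\Delta_j=0$.
\end{example}

\begin{example}\label{ex:pauli}
Rx $j$ observes the qubit $\mathsf Z^{s_j}\mathsf X^{x_j}|\psi\rangle$, where $\mathsf X,\mathsf Z$ are Pauli operators and $|\psi\rangle$ has Bloch vector $(a,b,c)$. The channel is additive, with $\cC_j=h_b(\frac{1+|a|}2)$ and $T_j=1$. For $(a,b,c)=(2^{-1/2},2^{-1/2},0)$ the four outputs form two mutually unbiased bases and $\Delta_j=0$. We call this case the \emph{BB84 channel}.
\end{example}

Thm.~\ref{thm:strong} will show that Ex.~\ref{ex:fading} and the three-user BB84 channel both have sum capacity $3/2$. The next proposition limits what layered schemes can do, whatever their alphabets.

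\begin{proposition}\label{prop:upper}
Consider an additive $3$-CQIC with a common input group, $s_j=x_i+x_k$, $\Delta_j=0$ and $T_j\le T$ for all $j$. Let $\eta\in[\frac12,1]$. Suppose that, for every input law, the Holevo information of every direct link is at most $\eta H(X)$. Then every point of $\alpha$ satisfies
\[
R_1+R_2+R_3\le\frac{6\eta}{1+3\eta}\,T .
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

\begin{proposition}\label{prop:numbers}
The sum rate in $\alpha$ is at most $6/5$ for Ex.~\ref{ex:fading}, and at most $6/(3+\sqrt2)<1.36$ for the three-user BB84 channel. For every $n$, the region $\alpha$ of the $n$-fold product of Ex.~\ref{ex:fading} has maximal sum rate strictly below $3n/2$.
\end{proposition}
\begin{proof}
With probability $2^{-n}$, the $n$-fold direct link of Ex.~\ref{ex:fading} reveals nothing. So Prop.~\ref{prop:upper} applies with $T=n$ and $\eta=1-2^{-n}$.

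For the BB84 channel, let $g(t)=h_b\big(\frac{1+\sqrt{1-t^2}}2\big)$. This function is convex on $[0,1]$ \cite{Woo}, and $g(0)=0$. If $X$ is Bernoulli$(p)$ and $t=2\sqrt{p(1-p)}$, then $H(X)=g(t)$, and the Holevo information of the direct link is $g(t/\sqrt2)\le g(t)/\sqrt2$. Take $\eta=1/\sqrt2$.
\end{proof}

\begin{remark}
The rates $(\frac12,\frac12,\frac12)$ are reached when all three Txs use cosets of one linear code. The same parity checks then align the interference at every Rx. But the desired codeword and the interference now share a code, so the analysis must account for every linear combination of the two. This is why the bound below involves a minimum over all subgroups.
\end{remark}

\section{A Seeded Group Code Strategy for the $K$-CQIC}\label{sec:strategy}

\begin{definition}
Let $G=G_1\times\dots\times G_K$ be a product of finite abelian groups. A \emph{seed} is a random variable $A=(A_1,\dots,A_K)$ with independent components $A_k\in G_k^m$, for some $m$. We view it as an element of $G^m$. A \emph{profile} is a function on the subgroups of $G$ of the form
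\[
r(W)=\sum_i\lambda_i\,H\big([A^{(i)}]_W\big),
\]
with finitely many seeds $A^{(i)}$ and weights $\lambda_i\ge0$.
\end{definition}

A \emph{test channel} consists of such a group $G$, a profile $r$, a law $p_Q\prod_kp_{U_k|Q}$ with $U=(U_1,\dots,U_K)\in G$, and maps $f_k:G_k\to\cX_k$. The inputs are $X_k=f_k(U_k)$ and the outputs are in the state $\rho_X$. For any collection $Z$ of output systems and functions of $U$, put
\begin{equation}\label{eq:phi}
\phi_Z(W)=r(W)+\log|W|+H([U]_W,Z\,|\,Q),\qquad \Phi(Z)=\min_{W\le G}\phi_Z(W).
\end{equation}
Let $\Hh(Z)=\Phi(Z)-\Phi(\emptyset)$. Conditional entropies $\Hh(\cdot|\cdot)$ and mutual informations $\Ih$ are formed from $\Hh$ by the usual formulas.

\begin{theorem}\label{thm:inner}
Let $\beta$ be the closed convex hull of the vectors for which some test channel satisfies, for every $j\in[K]$, the bound $\E\kappa_j(X_j)\le\tau_j$ and
\[
R_j\le\Ih(U_j;Y_j)=\Phi(U_j)+\Phi(Y_j)-\Phi(U_j,Y_j)-\Phi(\emptyset).
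\]
Then $\beta\subseteq\mathscr C$.
\end{theorem}

The bound involves one use of the channel, and the seeds never pass through the channel. As with $\alpha_{US}$, no bound on the auxiliary alphabets is claimed.

\begin{proof}
\textbf{Code structure}: Fix $n$, and let $(Q^n,U^n)$ be i.i.d.\ with the law of the test channel. Let $\mathbf A\in G^\ell$ be the concatenation of $\lceil\lambda_in\rceil$ independent copies of each seed $A^{(i)}$. Let $M$ be a uniform $\ell\times n$ matrix over $\mathbb Z/|G|\mathbb Z$. These three objects are independent. Define
\[
B=U^n+\mathbf AM\in G^n,\qquad Q^*=(Q^n,M,B).
\]
The $k$th component of $B$ is $B_k=U_k^n+\mathbf A_kM$. Given $(Q^n,M)$, the $K$ pairs $(U_k^n,B_k)$ are independent. Hence $U_1^n,\dots,U_K^n$ are independent given $Q^*$. The conditional law of $U_k^n$ is the inner code of Tx $k$. It is supported on words $B_k-a_kM$ and is shaped by $p_{U_k|Q}$.

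\medskip\noindent\textbf{Encoding}: Use $N$ blocks of length $n$. Draw $Q_1^*,\dots,Q_N^*$ independently, and make them part of the code. For each message of Tx $k$, independently draw a codeword whose $b$th block has the law of $U_k^n$ given $Q^*=Q_b^*$. The Tx applies $f_k$ to each letter.

\medskip\noindent\textbf{Decoding POVM}: Averaged over the other codebooks, Rx $j$ sees a memoryless classical-quantum channel from $U_j^n$ to $Y_j^n$, with a state $Q^*$ known at both ends. It uses the point-to-point decoder of \cite{Hol,SW} for this channel. This decoder does not depend on the other codebooks.

\medskip\noindent\textbf{Error analysis}: By the random coding theorem of \cite{Hol,SW}, the expected error probability of Rx $j$ vanishes as $N\to\infty$ if $nR_j<I(U_j^n;Y_j^n|Q^*)$. The average cost converges in probability to $\E\kappa_j(X_j)$. So one realization of the codebooks serves all users, as in Ahlswede's multi-letter argument \cite{Ahl}. Now let $n\to\infty$ and apply the following lemma to $Z=U_j$, $Z=Y_j$ and $Z=(U_j,Y_j)$.
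\end{proof}

\begin{lemma}\label{lem:entropy}
For every collection $Z$ as in \eqref{eq:phi}, $\lim_{n\to\infty}\frac1nH(Z^n|Q^*)=\Hh(Z)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:entropy}.
\end{proof}

By Lemma~\ref{lem:entropy}, $\Hh$ obeys every linear entropy relation of the $n$-letter system. In particular, the $U_k$ are independent under $\Hh$, and $\Hh(Z|Z')\le H(Z|Z',Q)$.

\subsection{Evaluating the bound}

\begin{lemma}\label{lem:rules}
Every test channel has the following properties.
\begin{enumerate}
\item[(a)] If $W'\le W$ and $r(W')=r(W)$, then $\phi_Z(W')\le\phi_Z(W)$.
\item[(b)] If $\phi_Z(W_0)\le\phi_Z(W)$ for all $W\ge W_0$, then $\Hh([U]_{W_0}|Z)=0$.
\item[(c)] If $U$ is uniform and $Q$ is constant, then $\Hh(Z)=\min_W\{r(W)+H(Z|[U]_W)\}$. If, in addition, the state of $Z$ depends on $U$ only through $[U]_{W_0}$, the minimum may be restricted to $W\ge W_0$.
\item[(d)] With $G_{-j}=\prod_{k\ne j}G_k$,
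\[
\Hh(U_j)\ge H(U_j|Q)-\max_{W\le G_j}\big\{\log|G_j/W|-r(W\times G_{-j})\big\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Given $[U]_W$, the variable $[U]_{W'}$ takes at most $|W/W'|$ values.

(b) The variable $[U]_{W\cap W_0}$ is equivalent to the pair $([U]_W,[U]_{W_0})$, and $[U]_{W+W_0}$ is a function of either member of the pair. The same holds for seeds, and $|W\cap W_0|\,|W+W_0|=|W|\,|W_0|$. Strong subadditivity therefore gives
\[
\phi_Z(W\cap W_0)\le\phi_Z(W)+\phi_Z(W_0)-\phi_Z(W+W_0)\le\phi_Z(W).
\]
So $\phi_Z$ has a minimizer inside $W_0$. At that minimizer, adjoining $[U]_{W_0}$ to $Z$ does not change $\phi_Z$. Elsewhere it cannot decrease $\phi_Z$. Thus $\Phi([U]_{W_0},Z)=\Phi(Z)$.

(c) Here $\log|W|+H([U]_W)=\log|G|$ and $\min_W r(W)=r(G)=0$, which gives the formula. Under the further assumption, replacing $W$ by $W+W_0$ preserves $H(Z|[U]_W)$ and does not increase $r(W)$.

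(d) Let $W\le G$ and $W_j=W\cap G_j$. The coset $[u]_{W+G_j}$ is a function of $[u]_W$, and also of $u_{-j}=(u_k)_{k\ne j}$. Hence $H([U]_W,U_j|Q)\ge H([U]_{W+G_j}|Q)+H(U_j|Q)$. For each seed,
\[
H([A]_W)-H([A]_{W+G_j})\ge H([A]_W|A_{-j})=H([A_j]_{W_j}).
\]
Since $|(W+G_j)/W|=|G_j/W_j|$, we obtain
\[
\phi_{U_j}(W)\ge\phi_\emptyset(W+G_j)+H(U_j|Q)+r(W_j\times G_{-j})-\log|G_j/W_j|.
\]
Minimize over $W$.
\end{proof}

Nested linear codes correspond to the following profiles. Let $\V$ be a nonzero finite vector space over a finite field $\F$. For an additive subgroup $W\le\V^K$, put
\[
L(W)=\{c\in\F^K:(c_1v,\dots,c_Kv)\in W\text{ for all }v\in\V\}.
\]
This is an $\F$-subspace. Let $W^\circ=L(W)\otimes\V$ be the span of the vectors $(c_1v,\dots,c_Kv)$ with $c\in L(W)$ and $v\in\V$. Then $W^\circ\le W$ and $L(W^\circ)=L(W)$.

\begin{lemma}\label{lem:nested}
For any $b_1,\dots,b_K\ge0$ there is a profile on $\V^K$, the \emph{nested profile} with rates $b_k$, such that $r(W)=r(W^\circ)$ for all $W$. On the kernel of $u\mapsto\sum_kh_ku_k$, for nonzero $h\in\F^K$, its value is $\max\{b_k:h_k\ne0\}$.
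\end{lemma}
\begin{proof}
For $t\ge0$, let $\xi_1,\dots,\xi_K\in\F$ be independent, with $\xi_k$ uniform if $b_k>t$ and zero otherwise. Define a seed by $A_k^{(t)}=(\xi_kv)_{v\in\V}$, and set
\[
r(W)=\frac1{\log|\F|}\int_0^\infty H([A^{(t)}]_W)\,dt .
\]
Only finitely many distinct seeds occur. The variable $[A^{(t)}]_W$ is equivalent to $[\xi]_{L(W)}$, and both claims follow.
\end{proof}

\subsection{The new region contains the layered region strictly}

\begin{theorem}\label{thm:contain}
For every $3$-CQIC, $\alpha_{US}\subseteq\alpha\subseteq\beta$. For Ex.~\ref{ex:fading} and the BB84 channel, $(\frac12,\frac12,\frac12)\in\beta\setminus\alpha$. For Ex.~\ref{ex:fading}, this point lies outside every finite multi-letter extension of $\alpha$.
\end{theorem}
\begin{proof}
The first inclusion is Rem.~\ref{rem:alpha}. The claims about the examples follow from Prop.~\ref{prop:numbers} and Thm.~\ref{thm:strong} below; see Rem.~\ref{rem:examples}. It remains to prove $\alpha\subseteq\beta$.

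Fix a layered scheme, and embed each unstructured alphabet in a prime field. Each $V_a$ now lies in a field $\F_a$. Put $G_k=\prod_{a\in\cI_k}\F_a$, $U_k=V_{\cI_k}$ and $b_a=\log|\F_a|-d_a$. By \eqref{eq:L1}, $b_a\ge0$.

Partition the layers into blocks. Each unstructured layer is a block, and so is each pair $\{ij,kj\}$. On each block take the nested profile with rates $b_a$, with $\V$ equal to the field of the block. Extend its seeds by zero, and let $r$ be the sum of these profiles. The contribution of a block to $r(W)$ depends only on the intersection of $W$ with that block. Thus $r(W)=r(W^\circ)$, where $W^\circ\le W$ now denotes the product over blocks of $(W\cap\text{block})^\circ$.

Fix $j$. For $\cB\subseteq\cJ_j$, let $W_\cB$ be the kernel of $U\mapsto V_\cB$. The set $\cJ_j$ contains at most one linear form from each block. It follows that
\begin{equation}\label{eq:blocks}
W\ge W_\cB\ \Longrightarrow\ W^\circ=W_{\cB'}\text{ for some }\cB'\subseteq\cB,
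\qquad\text{and}\qquad
\log|G/W_\cB|-r(W_\cB)=d_\cB .
\end{equation}
Hence $\phi_{Y_j}(W_\cB)=\log|G|-d_\cB+H(V_\cB,Y_j|Q)$. Condition \eqref{eq:L2} with $\cA=\cJ_j\setminus\cB$ says that $\phi_{Y_j}(W_{\cJ_j})\le\phi_{Y_j}(W_\cB)$ whenever $\cB\not\supseteq\cI_j$. So some $\cB\supseteq\cI_j$ minimizes $\phi_{Y_j}(W_\cB)$ over all subsets of $\cJ_j$. By \eqref{eq:blocks} and Lemma~\ref{lem:rules}(a), this $W_\cB$ meets the hypothesis of Lemma~\ref{lem:rules}(b). Therefore $\Hh(U_j|Y_j)=0$.

Next, let $W\le G_j$. Since $W\times G_{-j}\ge W_{\cI_j}$, \eqref{eq:blocks} gives $\log|G_j/W|-r(W\times G_{-j})\le d_{\cB'}\le d_{\cI_j}$ for some $\cB'\subseteq\cI_j$. By Lemma~\ref{lem:rules}(d) and \eqref{eq:L1},
\[
\Ih(U_j;Y_j)=\Hh(U_j)\ge H(V_{\cI_j}|Q)-d_{\cI_j}\ge R_j .\qedhere
\]
\end{proof}

\section{Optimality of Seeded Group Codes over Additive $K$-CQICs}\label{sec:opt}

The converses in this section hold for all codes. For achievability we take $G_k=\cX_k$, $X_k=U_k$ and $Q$ constant. We regard $x_j$ and $s_j$ as homomorphisms on $G$.

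Suppose that $U$ is uniform. Then Lemma~\ref{lem:rules}(c) gives $\Hh(S_j)\le r(\ker s_j)$. Also $\Hh(Y_j|U_j,S_j)=H(\sigma_j)$ and $\Hh(Y_j|U_j)\le H(Y_j|U_j)$. Hence
\begin{equation}\label{eq:cond}
\Hh(Y_j|U_j)\le H(\sigma_j)+\min\{r(\ker s_j),\,I(S;Y_j|X)\}.
\end{equation}

\subsection{Step I: Arbitrary groups and recoverable interference}

\begin{theorem}\label{thm:gap}
For an additive $K$-CQIC without cost constraints, $(R_j)_j\in\mathscr C$ implies $\big((R_j-\Delta_j)^+\big)_j\in\beta$. In particular, $\mathscr C=\beta$ if the interference is recoverable at every Rx.
\end{theorem}
\begin{proof}
Take a reliable code of length $n$ with input $X^n\in G^n$. Use $X^n$ as the only seed, with weight $1/n$, and let $U$ be uniform. For $W\le G$, apply Fact~\ref{fact:twirl} to the image of $W$ in $\cX_j\times\cS_j$. It gives
\[
H(Y_j^n)\le H([X^n]_W)+\sum_{t=1}^nH(Y_{jt}|[X_t]_W)\le n\,r(W)+nH(Y_j|[U]_W).
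\]
So $\Hh(Y_j)\ge\frac1nH(Y_j^n)$ by Lemma~\ref{lem:rules}(c). Since $r(\ker s_j)=\frac1nH(S_j^n)$, equations \eqref{eq:undo} and \eqref{eq:cond} give
\begin{equation}\label{eq:gap}
\Ih(U_j;Y_j)\ge\tfrac1nI(X_j^n;Y_j^n)-\tfrac1nH\big(S_j^n\,\big|\,Y_j[0,S_j^n]\big).
\end{equation}
The first term is at least $R_j-o(1)$ by Fano's inequality and data processing. The equivocation of the cross link is concave and translation invariant in the input law, so the uniform law maximizes it. By subadditivity, the subtracted term is at most $\Delta_j$. Finally, $\Ih\ge0$ and $\beta$ is closed.
\end{proof}

Thm.~\ref{thm:gap} reduces the noise and the quantum outputs to one letter. What remains is the set of profiles, which depends only on the groups and which we do not describe in general. In the next two steps we carry out the optimization over profiles explicitly.

\subsection{Step II: The capacity region under strong interference}

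Let $\cX_k=\cS_j=\V=\F_2^m$ and $s_j=\sum_{k\ne j}x_k$. The Rxs may have different states $\sigma_j$ and different actions $\Lambda_j$. With $X,S$ independent and uniform, put
\[
\theta_j=I(X;Y_j|X+S).
\]
The interference is \emph{strong} if, for all $j\ne k$, the direct link of Rx $k$ is a degraded version of the cross link of Rx $j$. This means that some quantum channel maps $\sigma_j(0,v)$ to $\sigma_k(v,0)$ for every $v\in\V$.

\begin{theorem}\label{thm:strong}
For such a channel without cost constraints, $\beta$ contains all rate vectors with
\begin{equation}\label{eq:region}
R_j\le\cC_j,\qquad R_j+R_k+\sum_{l\ne j,k}(R_l-\theta_l)^+\le T_j\qquad\text{for all }j\ne k .
\end{equation}
If the interference is strong, then \eqref{eq:region} is the capacity region, and $\mathscr C=\beta$.
\end{theorem}

The formula reflects a split of each rate. User $l$ sends at rate up to $\theta_l$ in a code shared by all users. Any excess goes in a private code, and is charged in full at every other Rx.

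\begin{proof}
\textbf{Achievability}: Put $a_l=(R_l-\theta_l)^+$ and $b_l=R_l-a_l$. Take the nested profile over $\F_2$ with rates $b_l$. For each $l$, add the nested profile with rate $a_l$ for user $l$ and zero for the others. The sum $r$ satisfies $r(W)=r(W^\circ)$. On the kernel of $\sum_{l\in\cA}x_l$, its value is $\sum_{l\in\cA}a_l+\max_{l\in\cA}b_l$.

Fix $j$ and let $\nu=r(\ker s_j)$. Then
\[
\nu=\max_{k\ne j}\Big\{R_k+\sum_{l\ne j,k}a_l\Big\},\qquad r(\ker x_j)=R_j,\qquad r(\ker(x_j+s_j))\ge\nu+a_j .
\]
Let $W_0=\ker x_j\cap\ker s_j$. The components of a seed are independent, so $r(W_0)=R_j+\nu$.

Let $U$ be uniform. By Lemma~\ref{lem:rules}(a) and (c), only the subgroups $W^\circ$ with $W\ge W_0$ matter for $\Hh(Y_j)$. Since $L(W_0)$ has codimension two in $\F_2^K$, there are five: $G$, $\ker s_j$, $\ker x_j$, $\ker(x_j+s_j)$ and $W_0$. In this order,
\[
\Hh(Y_j)-H(\sigma_j)\ge\min\big\{T_j,\ \ \nu+\cC_j,\ \ R_j+I(S;Y_j|X),\ \ \nu+a_j+\theta_j,\ \ R_j+\nu\big\}.
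\]
By \eqref{eq:region}, each entry is at least $R_j+\min\{\nu,I(S;Y_j|X)\}$. So $\Ih(U_j;Y_j)\ge R_j$ by \eqref{eq:cond}.

\medskip\noindent\textbf{Converse}: Take reliable codes. Write $X_k,S_k$ for the vectors of length $n$, and put $X_\cA=\sum_{k\in\cA}X_k$. Giving $S_k$ to Rx $k$ yields
\begin{equation}\label{eq:c1}
nR_k-o(n)\le I(X_k;Y_k[X_k,0])\le n\cC_k .
\end{equation}

Next, let $\xi$ be uniform on $\V^n$ and independent of the inputs, and let $\widetilde Y=Y_l[X_l+\xi,S_l+\xi]$. Then
\[
I(X_l;Y_l^n)=I(X_l;\widetilde Y|\xi)\le I(X_l;\widetilde Y)+I(\xi;\widetilde Y|X_l)\le I(X_l;\widetilde Y)+I(\xi;\widetilde Y|X_l,S_l).
\]
Let $D=\{(v,v):v\in\V\}$. The last term equals $n[H(\cP_D\sigma_l)-H(\sigma_l)]=n\theta_l$. In characteristic two, $(x,s)$ and $(x+s,0)$ lie in the same coset of $D$. So, averaged over $\xi$, the system $\widetilde Y$ is obtained by applying $\cP_D^{\otimes n}$ to $Y_l[X_{[K]},0]$. Data processing and nonnegativity of mutual information give
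\begin{equation}\label{eq:c2}
n(R_l-\theta_l)^+-o(n)\le I(X_l;Y_l[X_{[K]},0]).
\end{equation}

Fix $j\ne k$. If $l\in\cA\subseteq[K]\setminus\{j\}$, then
\begin{align*}
H(Y_j[0,X_\cA])-H(Y_j[0,X_{\cA\setminus\{l\}}])&=I(X_l;Y_j[0,X_\cA])\\
&\ge I(X_l;Y_l[X_\cA,0])\ \ge\ I(X_l;Y_l[X_{[K]},0]).
\end{align*}
The first inequality is strong interference. The second holds because adding the independent vector $X_{[K]\setminus\cA}$ amounts to a random unitary channel on the output. Add the users other than $j$ one at a time, starting with $k$. Use \eqref{eq:c1} for the first increment and \eqref{eq:c2} for the others. This gives
\[
H(Y_j[0,S_j])\ge nH(\sigma_j)+nR_k+n\sum_{l\ne j,k}(R_l-\theta_l)^+-o(n).
\]
By Fact~\ref{fact:twirl}, $H(Y_j^n)\le n(H(\sigma_j)+T_j)$ and $nR_j-o(n)\le H(Y_j^n)-H(Y_j[0,S_j])$. Together these prove \eqref{eq:region}.
\end{proof}

\begin{remark}\label{rem:examples}
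Recoverable interference at all Rxs is strong. In Ex.~\ref{ex:fading}, $\theta_j=\frac12$, so $\mathscr C=[0,\frac12]^3$.

In Ex.~\ref{ex:pauli}, $\theta_j=h_b(\frac{1+|b|}2)$. The direct and cross links are pairs of pure states with overlaps $|a|$ and $|c|$. A pair of pure states can be mapped to any pure pair with larger or equal overlap. So \eqref{eq:region} is the capacity region for every $K$ whenever $|c|\le|a|$. For the BB84 channel it reads
\[
R_j\le h_b(\cos^2\tfrac\pi8)\approx0.601,\qquad R_j+R_k\le1,
\]
and the sum capacity is $K/2$.
\end{remark}

\subsection{Step III: When are the interference-free rates achievable?}

We now allow cost constraints, which we assume to be feasible. Let $p_j$ attain $\cC_j$, with $p_j$ uniform if user $j$ is unconstrained. Put $\bar\sigma_j(s)=\sum_xp_j(x)\sigma_j(x,s)$. By strict concavity of entropy, this state does not depend on the choice of maximizer. Let $\chi_j=I(S;Y_j)$ for independent $X\sim p_j$ and uniform $S$. By Fact~\ref{fact:twirl}, $\chi_j$ is the capacity of $s\mapsto\bar\sigma_j(s)$.

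By concavity of fidelity, $\Fid(\bar\sigma_j(0),\bar\sigma_j(s))\ge\Fid(\sigma_j(0,0),\sigma_j(0,s))$. Call Rx $j$ \emph{nondegenerate} if, for each $s\ne0$, this inequality is strict or both sides vanish. Some such condition is needed, since interference acting on a separate noisy subsystem is harmless and need not be decoded.

\begin{proposition}\label{prop:forced}
Let Rx $j$ of an additive channel be nondegenerate. Every sequence of reliable codes that meets the cost constraint and has $R_j=\cC_j$ satisfies
\[
H\big(S_j^n\,\big|\,Y_j[0,S_j^n]\big)=o(n),\qquad H(S_j^n)\le n\chi_j+o(n).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:forced}.
\end{proof}

In view of \eqref{eq:gap}, the gap $\Delta_j$ in Thm.~\ref{thm:gap} can be replaced by zero at every nondegenerate Rx with $R_j=\cC_j$. Over a field we obtain an explicit criterion.

\begin{theorem}\label{thm:free}
Consider an additive $K$-CQIC with $\cX_k=\F$, a finite field, and $s_j=\sum_{k\ne j}h_{jk}x_k$ with $h_{jk}\in\F$. Suppose that every Rx is nondegenerate, and that only users who interfere with no Rx have cost constraints. Then
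\[
(\cC_1,\dots,\cC_K)\in\mathscr C\iff(\cC_1,\dots,\cC_K)\in\beta\iff\cC_k\le\chi_j\text{ whenever }h_{jk}\ne0 .
\]
\end{theorem}
\begin{proof}
Suppose that the point is achievable and $h_{jk}\ne0$. Then $H(S_j^n)\ge H(X_k^n)\ge n\cC_k-o(n)$, so $\cC_k\le\chi_j$ by Prop.~\ref{prop:forced}.

Conversely, assume the inequalities. Take $U_k\sim p_k$ and the nested profile with $\V=\F$ and
\[
b_k=\cC_k+\log|\F|-H(p_k)\le\log|\F| .
\]
An interfering user has uniform $U_k$ and $b_k=\cC_k$. If $W_0$ is an $\F$-hyperplane and $W\ge W_0$, then $W^\circ\in\{W_0,G\}$. By Lemma~\ref{lem:rules}(a) and (b), $\Hh([U]_{W_0}|Z)=0$ as soon as $\phi_Z(W_0)\le\phi_Z(G)$, that is, as soon as
\[
r(W_0)\le\log|\F|-H([U]_{W_0}|Z).
\]
For $W_0=\ker s_j$ and $Z=Y_j$, this reads $\max\{\cC_k:h_{jk}\ne0\}\le\chi_j$. So $\Hh(S_j|Y_j)=0$, which is also trivially true if $s_j=0$. For $W_0=\ker x_j$ and $Z=(S_j,Y_j)$, the condition holds with equality. Hence $\Hh(U_j|Y_j)=0$. Lemma~\ref{lem:rules}(d) now gives
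\[
\Ih(U_j;Y_j)=\Hh(U_j)\ge H(p_j)-(\log|\F|-b_j)=\cC_j .\qedhere
\]
\end{proof}

\begin{example}[{\cite[Exs.~1 and 2]{GP}}]\label{ex:gp}
There are three binary inputs. For $k=2,3$, Rx $k$ sees $x_k$ through a binary symmetric channel with crossover probability $\delta_k$. Rx~1 sees $\gamma(x_1+x_2+x_3)$, where $\gamma$ is either a binary symmetric channel of positive capacity or a pair of pure states with overlap $\cos\varphi\in(0,1)$. User 1 has Hamming cost at most $\tau\in(0,\frac12)$. Let $C_1$ be the unconstrained capacity of $\gamma$.
\end{example}

In suitable coordinates, $\gamma(0)$ and $\gamma(1)$ have Bloch vectors $(\pm u,0,w)$ with $u>0$, and their fidelity is $\sqrt{1-u^2}$. Averaging over the optimal Bernoulli$(\tau)$ input multiplies $u$ by $1-2\tau$. So Rx 1 is nondegenerate, and $\chi_1=C_1-\cC_1$. By Thm.~\ref{thm:free}, $(\cC_1,\cC_2,\cC_3)$ is achievable if and only if
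\[
\cC_1+\max\{\cC_2,\cC_3\}\le C_1 .
\]
Sufficiency is due to \cite{PSP,GP}. Necessity shows that no code can improve their threshold.

\subsection{Limits of the optimality results}

Nested profiles sufficed in Steps II and III. In odd characteristic, non-uniform seeds can do better than linear codes.

\begin{remark}
Let $K=3$ and $Y_j=x_i+x_k-x_j$ over $\F_3$. If the three codebooks are affine subspaces, reliability forces their direction spaces to form a direct sum. The sum rate is then at most $\log3$.

Now take $U$ uniform, and a seed with $A_k\in\{0,1\}$ and $\Pr(A_k=1)=\epsilon$. As $\epsilon\to0$,
\[
H(A_1+A_2)=2h_b(\epsilon)-2\epsilon+o(\epsilon),\qquad H(A_1+A_2-A_3)=3h_b(\epsilon)-2\epsilon+o(\epsilon).
\]
Their ratio is below $2/3$ for small $\epsilon$. Give the seed the weight $\log3/H(A_1+A_2-A_3)$. Lemma~\ref{lem:rules}(c) gives $\Hh(Y_j)=\log3$, and \eqref{eq:cond} gives $\Hh(Y_j|U_j)<\frac23\log3$. So $\beta$ contains a sum rate above $\log3$.
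\end{remark}

Single-letter Han--Kobayashi coding is known to be suboptimal for general classical channels \cite{NXY}. The next result shows that additivity alone does not make $\beta$ tight. The gain comes from a repetition code, as in \cite{SS,TBR}.

\begin{proposition}\label{prop:nottight}
In the pure-state case of Ex.~\ref{ex:gp}, there are parameters for which $\beta\ne\mathscr C$, both with and without the cost constraint.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:nottight}.
\end{proof}

\appendices

\section{Proof of Proposition \ref{prop:upper}}\label{app:upper}

It suffices to treat one layered scheme. All entropies below are conditioned on $Q$. Put $E_{kj}=V_{\cE_{kj}}$ and
\[
\varrho_{kj}=H(E_{kj})-d_{\cE_{kj}}\ge0,\qquad \mu_j=H(S_j|E_{ij},E_{kj}),\qquad e_{kj}=d_{kj}-H(V_{kj}|X_k,E_{kj}).
\]
Conditioning on $V_{\cI_i}$, which is independent of $V_{\cI_k}$, gives
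\begin{equation}\label{eq:a0}
\mu_j\ge H(X_k|E_{kj}),\qquad H(V_{\oplus j}|S_j,E_{ij},E_{kj})\ge H(V_{kj}|X_k,E_{kj}).
\end{equation}

\emph{The load on Rx $j$.} By recoverability, $H(S_j|X_j,Y_j)=0$. Hence
\begin{align*}
H(V_{\cJ_j},Y_j)&=H(V_{\cJ_j},S_j)+H(\sigma_j)\\
&\ge H(V_{\cI_j})+H(E_{ij})+H(E_{kj})+\mu_j+H(V_{kj}|X_k,E_{kj})+H(\sigma_j).
\end{align*}
Also $H(Y_j)\le H(\sigma_j)+T$ by Fact~\ref{fact:twirl}. Insert both bounds into \eqref{eq:L2} with $\cA=\cJ_j$. Using $d_{\oplus j}\le d_{kj}$ and \eqref{eq:L1}, we get
\begin{equation}\label{eq:a1}
R_j\le T-\varrho_{ij}-\varrho_{kj}-\mu_j+e_{kj}.
\end{equation}

\emph{The redundancy of Tx $k$.} Let $\cA\subseteq\cI_k$. Apply \eqref{eq:L2} at Rx $k$ to $\cI_k\setminus\cA$, and condition further on the layers of the other Txs. The hypothesis on the direct link gives
\[
d_{\cI_k\setminus\cA}\ge H(V_{\cI_k}|V_\cA,V_{\cI_i},V_{\cI_j},Y_k)\ge H(V_{\cI_k}|V_\cA)-\eta H(X_k|V_\cA).
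\]
This is trivially true if $\cA=\cI_k$. With \eqref{eq:L1},
\begin{equation}\label{eq:a2}
R_k\le H(V_\cA)-d_\cA+\eta H(X_k|V_\cA).
\end{equation}
For $\cA=\cE_{kj}$, this and \eqref{eq:a0} give
\begin{equation}\label{eq:a3}
R_k\le\varrho_{kj}+\eta\mu_j .
\end{equation}
Now take $\cA=\cE_{ki}\cup\cE_{kj}\cup\{ki,kj\}$. Since $\eta\le1$, \eqref{eq:a2} gives $R_k\le H(V_\cA,X_k)-d_\cA$. Moreover,
\[
H(V_\cA,X_k)\le H(E_{ki},E_{kj})+H(X_k|E_{ki})+H(V_{ki}|X_k,E_{ki})+H(V_{kj}|X_k,E_{kj}).
\]
The function $\cB\mapsto H(V_\cB)-d_\cB$ on subsets of $\cI_k$ is submodular and nonnegative. So its value at $\cE_{ki}\cup\cE_{kj}$ is at most $\varrho_{ki}+\varrho_{kj}$. With \eqref{eq:a0},
\begin{equation}\label{eq:a4}
R_k\le\varrho_{ki}+\varrho_{kj}+\mu_i-e_{ki}-e_{kj}.
\end{equation}

\emph{Combining the bounds.} Let $\Sigma=R_1+R_2+R_3$. Add \eqref{eq:a1}, the same inequality with $i$ and $j$ exchanged, and \eqref{eq:a4}. The result is
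\[
\Sigma\le2T-\varrho_{ij}-\varrho_{ji}-\mu_j .
\]
Average this and \eqref{eq:a3} over all orderings of the users, and denote averages by bars. Since $\eta\ge\frac12$,
\[
\Sigma/3\le\bar\varrho+\eta\bar\mu\le\eta(2\bar\varrho+\bar\mu)\le\eta(2T-\Sigma).
\]
This is the claimed bound.\hfill$\square$

\section{Proof of Lemma \ref{lem:entropy}}\label{app:entropy}

Absorb $Q$ into $Z$, and put
\[
h_W=\log|W|+H([U]_W,Z),\qquad \Psi=\min_W\{r(W)+h_W\}.
\]
We prove that $\frac1nH(B,Z^n|M)\to\Psi$. Subtracting the same statement for $Z=Q$ gives the lemma.

\emph{Upper bound.} Given $M$, the variable $[B]_W$ is a function of $[\mathbf A]_W$ and $[U^n]_W$. So, for every $W$,
\[
H(B,Z^n|M)\le n\log|W|+H([\mathbf A]_W)+nH([U]_W,Z)=n\big(r(W)+h_W\big)+O(1).
\]

\emph{Decomposition by subgroups.} Let $\Omega$ be the state of $(U^n,Z^n)$. For $g\in G^n$, let $\mathsf T_g$ be the unitary channel that adds $g$ to the register $U^n$ and leaves $Z^n$ untouched. Given $M$, the state of $(B,Z^n)$ is
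\[
\Omega_M=\sum_aP(a)\,\mathsf T_{aM}\Omega,
\]
where $P$ is the law of $\mathbf A$. Let $\mathsf P_W$ be the average of $\mathsf T_g$ over $g\in W^n$. Then $\mathsf P_W\Omega$ is the $n$th tensor power of a state of entropy $h_W$. Since these maps are unital, $h_W$ is nondecreasing in $W$.

The $\mathsf P_W$ are commuting orthogonal projections for the Hilbert--Schmidt inner product, and $\mathsf P_W\mathsf P_{W'}=\mathsf P_{W+W'}$. On a joint eigenspace, the subgroups $W$ with $\mathsf P_W=1$ are therefore exactly the subgroups of one largest subgroup. The projection onto the joint eigenspace with largest subgroup $W$ is
\[
\mathsf D_W=\mathsf P_W\prod_{W'\not\le W}(1-\mathsf P_{W'}).
\]
Thus the $\mathsf D_W$ are mutually orthogonal projections that sum to the identity. Also, $\mathsf P_{W'}\mathsf D_W$ equals $\mathsf D_W$ if $W'\le W$, and zero otherwise. Let $J$ be the number of subgroups of $G$. Each $\mathsf P_W$ is a contraction for the trace norm, so $\mathsf D_W$ increases that norm by a factor of at most $2^J$. This factor does not depend on $n$.

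\emph{Truncation.} Fix $\delta>0$. Obtain $\Omega'_W$ from $\mathsf P_W\Omega$ by deleting the eigenvalues above $2^{-n(h_W-\delta)}$. Then $\|\Omega'_W\|_2^2\le2^{-n(h_W-\delta)}$, and $\|\Omega'_W-\mathsf P_W\Omega\|_1\to0$ by the law of large numbers. Define the Hermitian operator $\Theta=\sum_W\mathsf D_W\Omega'_W$, which need not be positive. Since $\Omega=\sum_W\mathsf D_W\mathsf P_W\Omega$,
\begin{equation}\label{eq:b1}
\|\Theta-\Omega\|_1\to0,\qquad
\|\mathsf P_W\Theta\|_2^2=\sum_{W'\ge W}\|\mathsf D_{W'}\Omega'_{W'}\|_2^2\le J\,2^{-n(h_W-\delta)}\quad\text{for all }W .
\end{equation}
Let $\mathcal G$ be the set of $a$ such that $\Pr([\mathbf A]_W=[a]_W)\le2^{-n(r(W)-\delta)}$ for all $W$. By the law of large numbers, $P(\mathcal G)\to1$. Put $\Theta_M=\sum_{a\in\mathcal G}P(a)\mathsf T_{aM}\Theta$. For every $M$,
\[
\|\Theta_M-\Omega_M\|_1\le\epsilon_n:=\|\Theta-\Omega\|_1+1-P(\mathcal G)\to0 .
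\]

\emph{Second moment.} For $d\in G^\ell$, let $W(d)$ be the subgroup generated by the entries of $d$. Multiplying $d$ by a column is a surjective homomorphism from $(\mathbb Z/|G|\mathbb Z)^\ell$ onto $W(d)$. So $dM$ is uniform on $W(d)^n$, and $\E\,\mathsf T_{dM}=\mathsf P_{W(d)}$. Hence
\[
\E\|\Theta_M\|_2^2=\sum_{a,a'\in\mathcal G}P(a)P(a')\,\|\mathsf P_{W(a'-a)}\Theta\|_2^2 .
\]
Pairs with $W(a'-a)=W$ satisfy $[a']_W=[a]_W$, so their total weight is at most $2^{-n(r(W)-\delta)}$. By \eqref{eq:b1},
\[
\E\|\Theta_M\|_2^2\le J^2\,2^{-n(\Psi-2\delta)} .
\]

\emph{Lower bound.} Let $\Pi_M$ project onto the eigenvalues of $\Omega_M$ above $2^{-n(\Psi-3\delta)}$. Its rank is at most $2^{n(\Psi-3\delta)}$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\E\tr(\Pi_M\Omega_M)\le\epsilon_n+2^{n(\Psi-3\delta)/2}\,\E\|\Theta_M\|_2\le\epsilon_n+J\,2^{-n\delta/2}\to0 .
\]
Each remaining eigenvalue is at most $2^{-n(\Psi-3\delta)}$. Therefore
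\[
H(B,Z^n|M)=\E H(\Omega_M)\ge n(\Psi-3\delta)^+(1-o(1)).
\]
Let $\delta\to0$.\hfill$\square$

\section{Proof of Proposition \ref{prop:forced}}\label{app:forced}

We use the following published results.

\begin{fact}\label{fact:w1}
The quantum Wasserstein norm $\|\cdot\|_{W_1}$ on $n$ systems of dimension $d\ge2$ is invariant under product unitaries. It satisfies $\|\rho^{\otimes n}-\pi^{\otimes n}\|_{W_1}=\frac n2\|\rho-\pi\|_1$ and $\|\omega-\pi^{\otimes n}\|_{W_1}^2\le\frac{n\ln2}2D(\omega\|\pi^{\otimes n})$ \cite{DMTL}. If $\|\omega-\omega'\|_{W_1}=nw$, then $|H(\omega)-H(\omega')|\le n[h_b(w)+w\log(d^2-1)]$ \cite{DT}.
\end{fact}

\begin{fact}[\cite{FR}]\label{fact:fr}
For every state $\rho^{ABC}$ there is a channel $\mathcal R$ from $B$ to $BC$ with $\Fid(\rho^{ABC},\mathcal R(\rho^{AB}))\ge2^{-I(A;C|B)/2}$. Consequently, $\|\rho^{ABC}-\mathcal R(\rho^{AB})\|_1\le2\sqrt{I(A;C|B)}$.
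\end{fact}

\begin{fact}[\cite{BK}]\label{fact:bk}
States $\rho_s$ with prior probabilities $q_s$ can be discriminated with error probability at most $\sum_{s\ne s'}\Fid(q_s\rho_s,q_{s'}\rho_{s'})$.
\end{fact}

Drop the index $j$ and write $\bar\sigma=\bar\sigma(0)$, so that $\cC=H(\bar\sigma)-H(\sigma)$. Let $Z^n=Y[0,S^n]$. Let $\bar Z^n$ be the output of the memoryless channel $s\mapsto\bar\sigma(s)$ on input $S^n$.

\emph{Replacing the codeword by i.i.d.\ noise.} Let $\omega$ be the state of $Y[X^n,0]$. Let $\mathcal N$ be the average of $\bigotimes_t\Lambda(0,S_t)$ over $S^n$. Then $Y^n$ has the state $\mathcal N\omega$, and $\bar Z^n$ has the state $\mathcal N\bar\sigma^{\otimes n}$. By Fano's inequality, \eqref{eq:undo} and $I(X^n;Y^n)\le I(X^n;Y^n|S^n)$,
\begin{equation}\label{eq:f1}
n\cC-o(n)\le H(\mathcal N\omega)-H(Z^n)\le H(\omega)-nH(\sigma).
\end{equation}
Let $\pi_n$ be the average one-letter marginal of $\omega$. Then $nH(\pi_n)\ge H(\omega)\ge nH(\bar\sigma)-o(n)$. Every limit point of $\pi_n$ is the output of an input law that meets the cost constraint, and $\bar\sigma$ is the unique such output of maximal entropy. Hence $\pi_n\to\bar\sigma$, and
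\[
D(\omega\|\pi_n^{\otimes n})=nH(\pi_n)-H(\omega)=o(n).
\]
By Fact~\ref{fact:w1}, $\|\omega-\bar\sigma^{\otimes n}\|_{W_1}=o(n)$. The map $\mathcal N$ is a mixture of product unitaries, so it does not increase this norm. Thus $H(\mathcal N\omega)=H(\bar Z^n)+o(n)$. The first inequality in \eqref{eq:f1} now becomes
\begin{equation}\label{eq:f2}
I(S^n;Z^n)-I(S^n;\bar Z^n)\le o(n).
\end{equation}

\emph{Reduction to one letter.} The system $\bar Z_t$ is obtained from $Z_t$ by applying $\Lambda(\xi_t,0)$, where the $\xi_t\sim p$ are independent. Let $E_t=(\bar Z^{t-1},Z_{t+1}^n)$ and $\epsilon_t=I(S_t;\xi_t|E_t,\bar Z_t)$. Then
\[
I(S^n;E_t,Z_t)-I(S^n;E_t,\bar Z_t)=I(S^n;\xi_t|E_t,\bar Z_t)\ge\epsilon_t .
\]
The left sides sum to the left side of \eqref{eq:f2}. So $\sum_t\epsilon_t=o(n)$.

Fix $t$. Let $e_s$ be the state of $E_t$ given $S_t=s$, multiplied by $\Pr(S_t=s)$. Put $\tilde\sigma(s)=\sum_xp(x)|x\rangle\langle x|\otimes\sigma(x,s)$. By Fact~\ref{fact:fr}, some channel $\mathcal R$ satisfies
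\[
\sum_s\big\|\mathcal R(e_s\otimes\bar\sigma(s))-e_s\otimes\tilde\sigma(s)\big\|_1\le2\sqrt{\epsilon_t}.
\]
For $s\ne s'$, put
\[
\bar f=\Fid(\bar\sigma(s),\bar\sigma(s')),\qquad f=\Fid(\tilde\sigma(s),\tilde\sigma(s'))=\Fid(\sigma(0,s),\sigma(0,s')).
\]
Fidelity is multiplicative and does not decrease under channels. For positive operators of trace at most one, the Powers--St{\o}rmer inequality gives
\[
|\Fid(A,B)-\Fid(A',B)|\le\|\sqrt A-\sqrt{A'}\|_2\le\|A-A'\|_1^{1/2}.
\]
Therefore
\[
\Fid(e_s,e_{s'})\,\bar f\le\Fid(e_s,e_{s'})\,f+3\epsilon_t^{1/4}.
\]
By nondegeneracy, either $\bar f=0$ or $\bar f>f$. In both cases $\Fid(e_s,e_{s'})\bar f\le c\,\epsilon_t^{1/4}$, where $c$ does not depend on $n$, $t$ or the code.

\emph{Decoding the interference.} By Fact~\ref{fact:bk}, $S_t$ can be guessed from $(E_t,\bar Z_t)$ with error probability at most $c|\cS|^2\epsilon_t^{1/4}$. The same is possible from $Z^n$, since $(E_t,\bar Z_t)$ can be prepared from $Z^n$. By Jensen's inequality, the average of these error probabilities over $t$ tends to zero. Fano's inequality gives
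\[
H(S^n|Z^n)\le\sum_tH(S_t|Z^n)=o(n).
\]
Finally, by \eqref{eq:f2},
\[
H(S^n)=I(S^n;Z^n)+o(n)\le I(S^n;\bar Z^n)+o(n)\le n\chi+o(n).
\]
This proves both claims.\hfill$\square$

\section{Proof of Proposition \ref{prop:nottight}}\label{app:nottight}

Put $\lambda=(1-\cos\varphi)/2$ and $c=C_1=h_b(\lambda)$. Choose $\delta_2\in(0,\frac12)$ with $1-h_b(\delta_2)=c$. We let $\lambda\to0$, so that $c^2=o(\lambda)$. Define
\[
\psi(z)=1-h_b\Big(\frac{1-\sqrt z}2\Big)=\frac1{\ln2}\sum_{k\ge1}\frac{z^k}{2k(2k-1)},\qquad z\in[0,1].
\]
This function is convex. With $y=(1-2\delta_2)^2$, we have $\psi(y)=c$ and $y=O(c)$.

\emph{An upper bound in $\beta$.} For any test channel, independence of the users gives
\[
\Ih(U_1;Y_1)\le\Ih(U_1;Y_1|U_3)\le c-\Hh(Y_1|U_1,U_3),\qquad
\Ih(U_2;Y_2)=\Hh(Y_2|U_1,U_3)-h_b(\delta_2).
\]
Let $W$ attain $\Phi(Y_1,U_1,U_3)$, and put $\Gamma=([U]_W,U_1,U_3,Q)$. Using the same $W$ to bound $\Phi(Y_2,U_1,U_3)$ gives
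\[
R_1+R_2\le c+H(Y_2|\Gamma)-h_b(\delta_2)-H(Y_1|\Gamma).
\]
Fix a value of $\Gamma$. The inputs $X_1,X_3$ are then constant, and $X_2$ is Bernoulli$(p)$ for some $p$. With $u=4p(1-p)$, the conditional entropies satisfy
\[
H(Y_2)-h_b(\delta_2)=\psi(y)-\psi(y(1-u))=uc+O(c^2),\qquad H(Y_1)=1-\psi(1-u\sin^2\varphi)\ge uc .
\]
The error term is uniform in $u$, and the last inequality is concavity in $u$. So $R_1+R_2\le c+O(c^2)$ throughout $\beta$, for any cost constraint.

\emph{A better two-letter input.} Let Tx 3 be silent. Over two channel uses, let Tx 1 send two independent fair bits, and let Tx 2 send one fair bit twice. The random coding argument in the proof of Thm.~\ref{thm:inner} achieves half the two-letter mutual informations, namely
\[
R_1=\tfrac12\big[2h_b(\lambda)-h_b(2\lambda(1-\lambda))\big]\ge\lambda(1-\lambda),\qquad R_2=c-\tfrac12\psi(y^2)=c-O(c^2).
\]
For the inequality, note that the bracket is the entropy of two independent Bernoulli$(\lambda)$ bits given their parity. That conditional entropy is one bit when the parity is odd.

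Thus $R_1+R_2\ge c+\lambda-o(\lambda)$, which exceeds the bound for $\beta$ when $\lambda$ is small. Fix such a $\lambda$. By continuity, the strict inequality persists when Tx 1 sends Bernoulli$(\tau)$ bits with $\tau<\frac12$ close enough to $\frac12$.\hfill$\square$

\end{document}
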